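\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\kj}{{\mathcal J}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ea}{{\mathrm{ea}}}
\newcommand{\es}{{\mathrm{es}}}
\newcommand{\fix}{{\mathrm{fix}}}
\newcommand{\Vd}{V_d^{\mathit{irr}}(S_1,\dots,S_r)}
\newcommand{\tV}{\widetilde{V}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Linear functionals, common factors and singular plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

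\begin{abstract}
We give short proofs of the two criteria of Greuel, Lossen and Shustin for
the T-smoothness and for the irreducibility of a family of plane curves with
prescribed topological or analytic singularities. The Castelnuovo function,
Davis' theorem and Bogomolov instability are replaced by one elementary lemma
on the annihilator of a linear functional. Its proof consists of taking a
greatest common divisor and comparing the dimensions of two orthogonal
subspaces. Both criteria are obtained under slightly weaker hypotheses than
the original ones.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{The problem and the known criteria}
Let $V=\Vd$ be the family of irreducible complex plane curves of degree $d$
whose singular points are of the given topological, or analytic, types
$S_1,\dots,S_r$. Two classical questions ask when $V$ is \emph{T-smooth}
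(smooth of the expected dimension) and when it is irreducible. The two main
theorems of Greuel, Lossen and Shustin \cite{GLS00} give sufficient conditions
which are quadratic in $d$. By their Theorem~1, for $d\ge 6$ the family is
T-smooth at a curve $C$ with singular points $z_1,\dots,z_r$ if
\begin{equation}\label{old1}
\sum_{i=1}^r\gamma(C,z_i)<d^2+6d+8 .
\end{equation}
By their Theorem~2, it is irreducible or empty if
$\max_i\nu_i\le\frac25d-1$, $\sum_i(\nu_i+2)^2<\frac9{10}d^2$ and
\begin{equation}\label{old2}
\tfrac{25}{2}\,\#(\text{nodes})+18\,\#(\text{cusps})
+\sum_{\tau_i\ge3}(\tau_i+2)^2<d^2 .
\end{equation}
The local invariants $\tau_i$, $\nu_i$ and $\gamma$ are recalled in Sections
\ref{sec:schemes} and \ref{sec:smooth}.

We reprove both theorems. In place of \eqref{old1} we need only
$\sum\gamma\le(d+3)^2$, which is the form the criterion has taken in later work
(cf.\ \cite[Section 3.1]{GLS06}). In place of \eqref{old2} we need only
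$\sum(\tau_i+2)^2<(d+3)^2$, so that nodes and cusps cease to be exceptional.

\subsection*{Curves with nodes and cusps}
For $n$ nodes, $k$ cusps and $d\ge8$, the irreducibility condition
$\frac{25}2n+18k<d^2$ of \cite{GLS00} is thereby relaxed to
$10n+\frac{160}9k<(d+3)^2$.

\subsection*{Principal approach and relation to earlier work}
The difficulty in both theorems is to show that a zero-dimensional scheme $X$
of moderate degree with $h^1(\kj_X(d))>0$ has a subscheme of degree at least
$k(d+3-k)$ on a curve of some small degree $k$. Statements of this kind go back
to Davis \cite{Da} and Ellia and Peskine \cite{EP}. In \cite{GLS00}, following
Barkats \cite{Ba}, the curve is found by analysing the Castelnuovo function
with Davis' theorem. The other known route uses Serre's construction and
Bogomolov's instability theorem \cite{GLS97,Ke1,Ke2}. It gives Keilen's proof
\cite{Ke1} of the smoothness criterion, and an irreducibility criterion with a
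smaller constant \cite{Ke2}.

Here we choose a linear functional $\lambda\ne0$ on $\ko_X$ which vanishes on
all polynomials of degree $\le d$, and we take the curve of least degree whose
equation annihilates $\lambda$. That it has the required property is checked
directly in Lemma \ref{key}. The only input is the Koszul sequence of two
polynomials. For irreducibility there are two more simplifications. First, the
same lemma shows that one curve serves for all $\lambda$, and this reduces the
long case analysis of \cite[Section 5]{GLS00} to one application of the Cauchy
inequality. Second, we interpolate jets, so that no Hilbert schemes of clusters
and no singularity schemes $X^s$, $X^a$ are needed.

Several ingredients are borrowed. Passing from a functional to its annihilator
is Macaulay's duality. The inequality \eqref{orth} is known for
Cayley--Bacharach schemes, see Geramita, Kreuzer and Robbiano \cite{GKR}. From
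\cite{GLS00} we take the invariant $\gamma$, the use of B\'ezout's theorem
together with the Cauchy inequality, and the plan for irreducibility, which is
to bring the singular points into general position by a dimension count and
then to apply Xu's theorem on fat points \cite{Xu}. As in \cite{GLS00}, Xu's
theorem and standard local singularity theory are quoted.

\subsection*{Distribution of the material}
Section \ref{sec:zero} contains the preliminaries and the key lemma. The
results are formulated in Sections \ref{sec:smooth} and \ref{sec:irred}, and
proved in Sections \ref{sec:proof1} and \ref{sec:proof2}. The whole proof of
the vanishing theorem behind the smoothness criterion is in Sections
\ref{sec:rel} and \ref{sec:proof1}.

\subsection*{Basic notations}
Throughout, $d\ge1$, $r\ge1$ and
\[ e:=d+3 . \]
We shall often use that $t(e-t)$ is strictly increasing for $0\le t\le e/2$.
Let $P=\C[x,y]$ be the coordinate ring of an affine chart $\A^2\subset\P^2$,
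and $P_n$ the space of polynomials of degree $\le n$ (zero for $n<0$). Then
\[ \dim P_n=p(n):=\tfrac12(n+1)(n+2)\qquad\text{for all } n\ge-2 . \]
A polynomial of degree $k\ge1$ and the projective curve of degree $k$ which it
defines are often denoted by the same letter. Such a curve may be non-reduced,
but irreducible curves are understood to be reduced. We write $\ko_z$ for the
analytic local ring of the plane at $z$, $\fm_z$ for its maximal ideal, and
$\mu$ for the Milnor number.

\section{Zero-dimensional schemes}\label{sec:zero}

\subsection{Schemes associated to singular points}\label{sec:schemes}
Let $f\in\ko_z$ define a reduced singular germ $(C,z)$. We consider the Tjurina
ideal $I^\ea=\langle f,f_x,f_y\rangle$, the ideal
$I^\ea_\fix=\langle f\rangle+\fm_z\langle f_x,f_y\rangle$, Wahl's
equisingularity ideal $I^\es\supset I^\ea$, and the ideal $I^\es_\fix$ of first
order deformations which are equisingular along the trivial section. A prime
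stands for ``ea'' in the case of analytic types and for ``es'' in the case of
topological types. The ideals $I'$ and $I'_\fix$ contain $f$ and define schemes
$X'(C,z)$ and $X'_\fix(C,z)$. Their unions over the singular points of a curve
$C$ are $X'(C)$ and $X'_\fix(C)$. If $(C,z_i)$ has type $S_i$, we put
$\tau_i:=\deg X'(C,z_i)\ge 1$; this number depends only on $S_i$.

We use the following standard facts of deformation theory. For (D1) and (D2)
see \cite{GK} and \cite[Theorem 3.6, Corollary 3.9]{GL}; for (D3) see
\cite{Wahl} and \cite[Section II.2]{GLS07}.
\begin{itemize}
\item[(D1)] Each component of $V$ has at least the expected dimension
$p(d)-1-\sum\tau_i$. If $h^1(\kj_{X'(C)}(d))=0$, then $V$ is T-smooth at $C$.
\item[(D2)] If $h^1(\kj_{X^\ea(C)}(d))=0$, then the curves of degree $d$ induce
a joint versal deformation of the singular points of $C$.
\item[(D3)] One has $\fm_zI'\subset I'_\fix\subset I'$ and
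$\dim I'/I'_\fix=2$. Every tangent vector at $f$ to a family of germs of
constant type at the fixed point $z$ lies in $I'_\fix$.
\end{itemize}
Finally, $\nu_i$ denotes an integer with the following property.
\begin{equation}\label{nu}
\begin{gathered}
\text{If $f\in\ko_z$ has type $S_i$ and $g\in\fm_z^{\nu_i+1}$,}\\
\text{then $f+tg$ has type $S_i$ at $z$ for all small $t$.}
\end{gathered}
\end{equation}
The deformation-determinacies $\nu^s(S_i)$ and $\nu^a(S_i)$ of \cite{GLS00} are
defined so that \eqref{nu} holds, and nothing else about them will be used.
Clearly $\nu_i\ge1$, and $\fm_z^{\nu_i+1}\subset I'_\fix$ by (D3).

\subsection{Relations and their annihilators}\label{sec:rel}
We start with a classical fact.

\begin{lemma}\label{koszul}
If $F,G\in P\setminus\{0\}$ are coprime, of degrees $a$ and $b$, then for every
integer $n$
\[ \dim P/\bigl(\langle F,G\rangle+P_n\bigr)\le\dim P_{a+b-n-3}. \]
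\end{lemma}

\begin{proof}
We may assume $a,b>0$. Let $Z=F\cap G\subset\P^2$. The space on the left is the
cokernel of $P_n\to H^0(\ko_{Z\cap\A^2})$, hence a quotient of $H^1(\kj_Z(n))$.
The Koszul sequence
\[ 0\to\ko_{\P^2}(n-a-b)\to\ko_{\P^2}(n-a)\oplus\ko_{\P^2}(n-b)
\to\kj_Z(n)\to0 \]
embeds $H^1(\kj_Z(n))$ into $H^2(\ko_{\P^2}(n-a-b))\cong P_{a+b-n-3}^{\,*}$.
\end{proof}

Let $X\subset\A^2$ be a zero-dimensional scheme with ideal $I_X\subset P$, so
that $H^1(\kj_X(d))=P/(I_X+P_d)$.

\begin{definition}
A \emph{relation} on $X$ is a linear functional $\lambda:P\to\C$ vanishing on
$I_X+P_d$. The relations form a vector space of dimension $h^1(\kj_X(d))$. For
a relation $\lambda\ne0$, the \emph{annihilator}
\[ J_\lambda:=\{G\in P\mid\lambda(GP)=0\} \]
is the largest ideal contained in $\ker\lambda$. It defines a non-empty
subscheme $Y_\lambda\subset X$. We choose a non-zero $D_\lambda\in J_\lambda$
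of least degree, and denote this degree by $k_\lambda\ge1$.
\end{definition}

\begin{lemma}\label{key}
Let $\lambda\ne0$ be a relation, $D=D_\lambda$ and $k=k_\lambda$.
\begin{itemize}
\item[(a)] $D$ divides every $G\in J_\lambda$ of degree $\le d+2-k$.
\item[(b)] If $\deg Y_\lambda\le e^2/4$, then $k\le e/2$ and
$\deg Y_\lambda\ge k(e-k)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $G\neq 0$, and let $Q=\gcd(D,G)$ have degree $q$. The polynomials $D/Q$
and $G/Q$ are coprime, and their degrees add up to at most $d+2-2q$. Hence
$P=\langle D/Q,G/Q\rangle+P_{d-q}$ by Lemma \ref{koszul}. Multiplying by $Q$,
we get
\[ QP\subset\langle D,G\rangle+P_d\subset\ker\lambda . \]
So $Q\in J_\lambda$. Since $k$ is minimal, $Q$ is a constant multiple of $D$.

(b) Let $H(n)$ be the dimension of the image of $P_n$ in $P/J_\lambda$. The
bilinear form $(F,G)\mapsto\lambda(FG)$ is non-degenerate on $P/J_\lambda$, and
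the images of $P_n$ and $P_{d-n}$ are orthogonal. Therefore
\begin{equation}\label{orth}
\deg Y_\lambda\ge H(n)+H(d-n)\qquad\text{for every } n .
\end{equation}
Suppose that $k>e/2$, and put $n=\lfloor e/2\rfloor\ge\frac d2+1$. Then
$J_\lambda$ meets $P_n$ and $P_{d-n}$ only in $0$, so
\[ \deg Y_\lambda\ge p(n)+p(d-n)=\tfrac{e^2-1}4+\bigl(n-\tfrac d2\bigr)^2
>\tfrac{e^2}4 , \]
contrary to the assumption. Thus $k\le e/2$, that is, $d+1-2k\ge-2$. By (a),
$J_\lambda\cap P_{d+1-k}=D\cdot P_{d+1-2k}$. Now \eqref{orth} with $n=k-1$
reads
\[ \deg Y_\lambda\ge p(k-1)+p(d+1-k)-p(d+1-2k)=k(e-k). \qedhere \]
\end{proof}

\subsection{Jets of a given type}
The next lemma is well known and is needed only for irreducibility. We include
a proof, since it takes the place of the Hilbert schemes in \cite{GLS00}.

\begin{lemma}\label{jets}
Let $S$ be an analytic or topological type and $N>\mu(S)$. The set
$K(S)\subset P_N$ of polynomials with a singularity of type $S$ at the origin
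is irreducible and locally closed in the Zariski topology.
\end{lemma}

\begin{proof}
By finite determinacy, $K(S)$ is the set of $N$-jets of germs of type $S$. For
an analytic type this is an orbit of the connected algebraic group of $N$-jets
of contact transformations, and we are done.

Let $S$ be a topological type, $f,g\in K(S)$, and choose linear coordinates
such that $x=0$ is tangent to neither germ. The type is equivalent to the
following data \cite[Chapters 4, 5]{Wall}: the characteristic exponents of the
branches, and for any two branches $a\ne b$ the maximum $\kappa_{ab}$ of
$\ord_x(\varphi-\varphi')$, where $\varphi$ and $\varphi'$ run through their
respective Puiseux roots. This maximum can be attained with $\varphi$
prescribed, so $\kappa_{ac}\ge\min(\kappa_{ab},\kappa_{bc})$. Number the
branches of $f$ and $g$ so that these data agree.

We can choose one root $\varphi_a$ of each branch of $f$ such that
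$\ord(\varphi_a-\varphi_b)=\kappa_{ab}$ for all $a\neq b$. Indeed, given
$\varphi_a$ for $a<b$, take $c<b$ with $\kappa_{bc}$ maximal, and take
$\varphi_b$ with $\ord(\varphi_b-\varphi_c)=\kappa_{bc}$. For the other $a<b$
we then have
$\ord(\varphi_a-\varphi_b)\ge\min(\kappa_{ac},\kappa_{bc})\ge\kappa_{ab}$.
Choose roots $\psi_a$ of $g$ in the same way. Write
$f=u\prod_{a,\sigma}(y-\sigma\varphi_a)$ and
$g=v\prod_{a,\sigma}(y-\sigma\psi_a)$, where $u,v$ are units and $\sigma$ runs
through the Galois group of the $a$-th branch. Put
\[ \chi_a=(1-t)\varphi_a+t\psi_a,\qquad
f_t=\bigl((1-t)u+tv\bigr)\prod_{a,\sigma}(y-\sigma\chi_a)\in\C\{x,y\}[t]. \]
For all but finitely many $t$, the first factor is a unit, $\chi_a$ has the
characteristic exponents of $\varphi_a$, and
$\ord(\chi_a-\sigma\chi_b)\le\kappa_{ab}$ for $a\ne b$ and all $\sigma$, with
equality for $\sigma=1$. This is because the coefficients required to vanish do
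so for all $t$, while the finitely many required to be non-zero are non-zero at
$t=0$. For these $t$ the germ $f_t$ has type $S$. So any two points of $K(S)$
lie in an irreducible subset of $K(S)$, and $K(S)$ is irreducible.

By semicontinuity, $\mu\ge\mu(S)$ on the closure $\overline{K(S)}$, and
equality defines an open subset containing $K(S)$. This subset is irreducible,
hence connected. In a $\mu$-constant family of plane curve germs the
topological type is constant \cite{LR}, so the subset equals $K(S)$.
\end{proof}

\section{Smoothness}\label{sec:smooth}

\begin{definition}[\cite{GLS00}]
Let $(C,z)$ be a reduced singular germ and $\emptyset\ne X\subset X^\ea(C,z)$.
For a curve germ $D$ through $z$ which shares no branch with $C$, put
\[ \ell=\deg(D\cap X),\qquad \Delta(C,D;X)=\min\{(C,D)_z-\ell,\ \ell\}, \]
where $(C,D)_z$ is the intersection multiplicity. Then
\[ \gamma(C;X):=\max_D\frac{\bigl(\ell+\Delta(C,D;X)\bigr)^2}{\Delta(C,D;X)},
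\qquad \gamma'(C,z):=\gamma\bigl(C;X'(C,z)\bigr). \]
\end{definition}

The denominator is positive, as observed by Shustin \cite[Lemma 4.1]{Sh}.
Indeed, let $f,g$ be equations of $C,D$. If $\ell=(C,D)_z$, then
$\langle f,g\rangle$ contains $f_x$ and $f_y$, hence $f_xg_y-f_yg_x$. But the
local residue with respect to $(f,g)$ vanishes on $\langle f,g\rangle$ and takes
the value $(C,D)_z\neq0$ on this Jacobian \cite[Chapter 5]{GH}.

A germ $D$ of large multiplicity has $\ell=\Delta=\deg X$. Hence
\begin{equation}\label{four}
\gamma(C;X)\ge4\deg X .
\end{equation}
The following vanishing theorem is proved in Section \ref{sec:proof1}.

\begin{proposition}\label{vanishing}
Let $C\subset\P^2$ be an irreducible curve of degree $d\ge4$. Let $X$ be a union
of non-empty schemes $X_i\subset X^\ea(C,z_i)$, where the $z_i$ are distinct
singular points of $C$. If $\sum_i\gamma(C;X_i)\le(d+3)^2$, then
$h^1(\kj_X(d))=0$.
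\end{proposition}

Applying it to $X^\es(C)$ and $X^\ea(C)$, and using (D1) and (D2), we obtain
the smoothness criterion.

\begin{theorem}\label{thm1}
Let $d\ge4$, and let $C\in\Vd$ have singular points $z_1,\dots,z_r$.
\begin{itemize}
\item[(a)] If $\sum_i\gamma'(C,z_i)\le(d+3)^2$, then $\Vd$ is T-smooth at $C$.
\item[(b)] If $\sum_i\gamma^\ea(C,z_i)\le(d+3)^2$, then the curves of degree $d$
induce a joint versal deformation of the singular points of $C$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{GLS06}, $\gamma'(C,z)$ is replaced by the maximum of $\gamma(C;Y)$ over
the complete intersections $Y\subset X'(C,z)$. This version follows as well. If
$\lambda\ne0$ is a relation on $X'(C)$, it is also a relation on $Y_\lambda$.
The non-degenerate form $\lambda(FG)$ shows that $Y_\lambda$ is Gorenstein,
hence a local complete intersection \cite[Corollary 21.20]{Ei}. Proposition
\ref{vanishing}, applied to $Y_\lambda$, gives a contradiction.
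\end{remark}

\section{Irreducibility}\label{sec:irred}

\begin{theorem}\label{thm2}
Let $S_1,\dots,S_r$ be topological, respectively analytic, types. Suppose that
$\max_i\nu_i\le\frac25d-1$ and
\begin{align}
\sum_{i=1}^r(\nu_i+2)^2&<\tfrac9{10}(d+3)^2,\label{condnu}\\
\sum_{i=1}^r(\tau_i+2)^2&<(d+3)^2.\label{condtau}
\end{align}
Then $\Vd$ is irreducible or empty.
\end{theorem}

Note that the hypotheses force $d\ge5$. The types with $\tau_i\le2$ are the
node ($\tau_i=\nu_i=1$) and the cusp ($\tau_i=\nu_i=2$), which contribute $9$
and $16$ to \eqref{condtau}. So \eqref{old2} implies \eqref{condtau}, and
Theorem \ref{thm2} contains \cite[Theorem 2]{GLS00}.

\begin{corollary}
For $d\ge8$, the family of irreducible curves of degree $d$ whose singularities
are $n$ nodes and $k$ cusps is irreducible or empty if
$10n+\frac{160}9k<(d+3)^2$.
\end{corollary}

\noindent\emph{Method of proof.}
Let $\tV\subset P_d\times(\A^2)^r$ be the set of pairs $(f,z)$ such that $f$ is
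the equation of a curve in $V$ whose singular points are $z_1,\dots,z_r$, with
$z_i$ of type $S_i$. Fix $N\ge d$ larger than all $\mu(S_i)$. Then $\tV$ is an
open subset of the closed set
\[ E:=\bigl\{(f,z)\in P_d\times(\A^2)^r\bigm|
f(z_i+\,\cdot\,)\in\overline{K(S_i)}\text{ for all } i\bigr\}. \]
Indeed, it is obtained from $E$ by imposing in turn the following open
conditions: the $z_i$ are distinct; $f(z_i+\,\cdot\,)\in K(S_i)$ for all $i$
(Lemma \ref{jets}); $f$ is irreducible of degree $d$; the total Milnor number of
the projective curve is at most $\sum\mu(S_i)$.

The connected group $\mathrm{PGL}_3$ preserves each component of $V$. So a
general member of a component has no singular point at infinity, and the
component is dominated by a component of $\tV$. Let $\Phi:\tV\to(\A^2)^r$ be
the projection. In Section \ref{sec:proof2} we prove two statements.

\smallskip\noindent\emph{Step 1.} If a component of $\tV$ dominates a component
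of $V$, then it dominates $(\A^2)^r$ (Lemma \ref{dominant}).

\smallskip\noindent\emph{Step 2.} There is a dense open $U\subset(\A^2)^r$ such
that $\Phi^{-1}(U)$ is irreducible or empty (Lemma \ref{generic}).

\smallskip\noindent
By Step 1 the image of $\Phi^{-1}(U)$ is dense in $V$, so Step 2 gives the
theorem.

\section{Proof of Proposition \ref{vanishing}}\label{sec:proof1}

Choose the affine chart so that it contains $X$, and suppose that there is a
relation $\lambda\ne0$ on $X$. By \eqref{four},
$\deg Y_\lambda\le\deg X\le e^2/4$. By Lemma \ref{key}\,(b), the curve
$D=D_\lambda$ has degree $k\le e/2<d$, and
\[ \ell:=\deg(D\cap X)\ge\deg Y_\lambda\ge k(e-k). \]
For the indices $i$ with $z_i\in D$, put $\ell_i=\deg(D\cap X_i)$ and
$\Delta_i=\Delta(C,D;X_i)$, and let $\Delta=\sum\Delta_i$. Since $C$ is
irreducible of degree $d>k$, B\'ezout's theorem gives $\ell+\Delta\le kd$.
Hence $\Delta\le k(k-3)<k^2$. By the Cauchy inequality,
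\[ (\ell+\Delta)^2\le\Delta\sum_i\frac{(\ell_i+\Delta_i)^2}{\Delta_i}
\le\Delta\sum_i\gamma(C;X_i)\le\Delta e^2 . \]
Thus $\ell\le\sqrt\Delta\,\bigl(e-\sqrt\Delta\,\bigr)<k(e-k)$, a contradiction.
\qed

\section{Proof of Theorem \ref{thm2}}\label{sec:proof2}

We keep the hypotheses and the notations of Section \ref{sec:irred}.

\begin{lemma}\label{onecurve}
Let $(f,z)\in\tV$ define the curve $C$, let $X=X'_\fix(C)$, and suppose that
$h:=h^1(\kj_X(d))>0$. Then there are a curve $D$ of degree $k$, with
$3\le k<e/3$, and a subscheme $Y\subset D\cap X$ such that
\[ \deg Y\ge k(e-k),\qquad \deg(Y,z_i)\le\tau_i+1\ \text{ for all } i,\qquad
h\le\tfrac12(k-1)(k-2). \]
\end{lemma}

\begin{proof}
A relation $\lambda\ne0$ on $X$ is a sum of functionals $\lambda_i$ on the rings
$\ko_{z_i}$, each vanishing on the corresponding ideal $I'_\fix$. By (D3), the
subspace $I'\cap\ker\lambda_i$ lies between $\fm_{z_i}I'$ and $I'$. So it is an
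ideal, of colength at most $\tau_i+1$, on which $\lambda_i$ vanishes. Hence
\[ \deg(Y_\lambda,z_i)\le\tau_i+1\le\tfrac29(\tau_i+2)^2 . \]
By \eqref{condtau}, $\deg Y_\lambda<\frac29e^2$. Lemma \ref{key}\,(b) gives
$k_\lambda\le e/2$ and $k_\lambda(e-k_\lambda)\le\deg Y_\lambda<\frac29e^2$.
Therefore $k_\lambda<e/3$, that is, $3k_\lambda\le d+2$.

Now choose $\lambda$ with $k:=k_\lambda$ maximal, and put $D=D_\lambda$,
$Y=Y_\lambda$. We claim that $D\in J_\rho$ for every relation $\rho\ne0$. We may
assume that $\rho$ is not proportional to $\lambda$. For each $t\in\C$, the
product $DD_\rho$ lies in $J_{\lambda+t\rho}$ and has degree at most
$2k\le d+2-k_{\lambda+t\rho}$. By Lemma \ref{key}\,(a), it is divisible by
$D_{\lambda+t\rho}$. Up to scalars it has finitely many divisors, so some
divisor $D'$ of degree $\le k$ lies in $J_{\lambda+t\rho}$ for two values of
$t$. Then $D'\in J_\lambda\cap J_\rho$. By Lemma \ref{key}\,(a) again, $D$
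divides $D'$. So they are proportional, and the claim follows.

Thus all relations vanish on $\langle f,D\rangle+P_d$. Since $f$ is irreducible
of degree $d>k$, Lemma \ref{koszul} yields $0<h\le\dim P_{k-3}$. Hence $k\ge3$
and $h\le\frac12(k-1)(k-2)$.
\end{proof}

\begin{lemma}\label{dominant}
Let $W$ be a component of $\tV$ which dominates a component of $V$. Then
$\Sigma:=\overline{\Phi(W)}$ equals $(\A^2)^r$.
\end{lemma}

\begin{proof}
For $1\le k<d$ and $T\subset\{1,\dots,r\}$, let $\Sigma_{k,T}\subset(\A^2)^r$ be
the closure of the set of all $z$ for which the points $z_i$, $i\in T$, lie on
a curve of degree $k$. Define $\Sigma'_{k,T}$ in the same way, using only
singular (possibly non-reduced) curves. Counting parameters, we find
\[ \codim\Sigma_{k,T}\ge\#T-\tfrac12k(k+3),\qquad
\codim\Sigma'_{k,T}\ge\#T-\tfrac12k(k+3)+1 . \]
Choose $(f,z)\in W$ so general that each of these finitely many sets which
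contains $z$ contains $\Sigma$. Let $C$ be the curve defined by $f$,
$X=X'_\fix(C)$ and $h=h^1(\kj_X(d))$.

Since $W$ is stable under rescaling $f$, (D1) gives
$\dim W\ge p(d)-\sum\tau_i$. By (D3), the fibre of $\Phi$ has dimension at most
\[ h^0(\kj_X(d))=p(d)-\sum\tau_i-2r+h \]
at $(f,z)$. Hence $\codim\Sigma\le h$, and it suffices to show that $h=0$.

Suppose that $h>0$, and take $D$, $k$, $Y$ from Lemma \ref{onecurve}. Put
$\ell_i=\deg(Y,z_i)$, $\ell=\deg Y$, $T=\{i\mid\ell_i>0\}$ and $s=\#T$. Then
$z\in\Sigma_{k,T}$, so
\[ s-\tfrac12k(k+3)\le\codim\Sigma\le h\le\tfrac12(k-1)(k-2), \]
that is, $s\le k^2+1$. If $D$ is singular, then $z\in\Sigma'_{k,T}$, and we get
$s\le k^2$. By the Cauchy inequality,
\begin{equation}\label{cauchy}
(\ell+s)^2\le s\sum_{i\in T}(\ell_i+1)^2 .
\end{equation}

\noindent\emph{Case 1: $s\le k^2$.} As $\ell_i\le\tau_i+1$, \eqref{cauchy} and
\eqref{condtau} give $\ell<\sqrt s\,(e-\sqrt s\,)\le k(e-k)$.

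\smallskip\noindent\emph{Case 2: $s=k^2+1$.} Then $D$ is smooth. Since
$Y\subset D$ and $\fm_{z_i}^{\nu_i+1}\subset I'_\fix$, we have
$\ell_i\le\nu_i+1$. Moreover $s\le\frac{10}9k^2$, because $k\ge3$. Now
\eqref{cauchy} and \eqref{condnu} give $\ell<ke-s<k(e-k)$.

\smallskip\noindent
Both cases contradict $\ell\ge k(e-k)$.
\end{proof}

\begin{lemma}\label{generic}
There is a dense open $U\subset(\A^2)^r$ such that $\Phi^{-1}(U)$ is
irreducible or empty.
\end{lemma}

\begin{proof}
We use Xu's theorem \cite[Theorem 3]{Xu} in the following form. \emph{Let
$m_1,\dots,m_r$ be positive integers with $5m_i\le2d$ for all $i$ and
$\sum(m_i+1)^2<\frac9{10}(d+3)^2$. Then, for general points $z_1,\dots,z_r$, the
map $P_d\to\prod_i\ko_{z_i}/\fm_{z_i}^{m_i}$ is surjective.}

It applies to $m_i=\nu_i+1$. Let $U$ be the dense open set of tuples of distinct
points for which this map is surjective. Taking the $\nu_i$-jet of
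$f(z_i+\,\cdot\,)$ for each $i$ defines a surjection of vector bundles over $U$,
\[ \pi:P_d\times U\longrightarrow\Bigl(\prod_iP_{\nu_i}\Bigr)\times U . \]
By \eqref{nu}, for $f\in K(S_i)$ and $g\in P_N\cap\fm_0^{\nu_i+1}$ the whole line
$f+\C g$ lies in $\overline{K(S_i)}$. So $\overline{K(S_i)}$ is invariant under
translation by every such $g$. It is therefore the preimage, under truncation,
of a closed set $B_i\subset P_{\nu_i}$, and $B_i$ is irreducible by Lemma
\ref{jets}. Consequently
\[ E\cap(P_d\times U)=\pi^{-1}\Bigl(\prod_iB_i\times U\Bigr) \]
is an affine bundle over an irreducible variety, hence irreducible. It contains
$\Phi^{-1}(U)$ as an open subset.
\end{proof}

This establishes both steps of Section \ref{sec:irred} and completes the proof
of Theorem~\ref{thm2}.

\end{document}
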